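\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\Rb}{\mathbf{R}_{\infty}}

\title{ON THE EXPONENTIAL CONVERGENCE OF $J$-HOLOMORPHIC CURVES IN
ASYMPTOTICALLY CYLINDRICAL ENDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao proved that an unbounded $J$-holomorphic half-cylinder of finite energy,
in an asymptotically cylindrical end of Morse-Bott type, converges
exponentially to a cylinder over a periodic orbit. We give a short,
self-contained proof of this theorem. It rests on two facts: the Laplacian of
the $\R$-component of the curve is integrable, and loops close to a periodic
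orbit satisfy an elementary isoperimetric inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Hofer \cite{H} carried Gromov's theory of $J$-holomorphic curves over to
symplectizations. A basic fact of the resulting theory is that a curve of
finite energy converges exponentially to a periodic orbit at each
non-removable puncture. This is due to Hofer, Wysocki and Zehnder \cite{HWZ1}
for non-degenerate orbits, and to the same authors \cite{HWZ4} and Bourgeois
\cite{Bou} for Morse-Bott orbits; see also \cite{BEHWZ}. Some hypothesis on
the orbits is necessary, as Siefring \cite{S} showed. Bao \cite{Bao} extended
the result to almost complex structures which are only asymptotically
cylindrical, such as those obtained by taking polar coordinates around a point
of an almost complex manifold. In this paper we give a short proof of the two
main theorems of \cite{Bao}, under the same hypotheses.

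The proof in \cite{Bao} uses Gromov's monotonicity theorem to find a periodic
orbit as the limit of a subsequence. It then follows \cite{Bou}: the equation
is written in special coordinates, the kernel of the asymptotic operator is
split off, and three groups of coordinates are estimated in turn to keep the
curve inside the chart. Oh and Wang \cite{OW} treat the contact case by a
canonical neighborhood theorem and the three-interval method. The simplest
earlier proof that we know is that of Gaddam and Venugopalan \cite{GV}, for
cylindrical $J$. They quote the gradient bound and the convergence of a
subsequence, untwist the curve by the Reeb flow, and double it to a strip with
boundary on two cleanly intersecting Lagrangians. They conclude with a
monotonicity theorem and an isoperimetric inequality for such strips.

Our proof uses no monotonicity theorem, normal form, asymptotic operator or
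boundary value problem. Write the curve as $(a,u)$, with $a$ real valued.
There are two main points.
\begin{enumerate}
\item Finite energy implies that $\Delta a$ is integrable. So the mean slope
of $a$ has a limit $T$, and an integration by parts shows that the loops
$u(s,\cdot)$ nearly solve the equation of a $T$-periodic orbit. A direct
estimate gives $T>0$.
\item By Gronwall's inequality and the Morse-Bott condition, each of these
loops is close to a true orbit. This orbit may depend on $s$, because a
cylinder swept out by orbits has zero area. We therefore never have to
confine the curve to a neighborhood of one orbit.
\end{enumerate}
Together they give one first order differential inequality, which controls
all components of the curve. The only analytic results that we quote are
textbook interior estimates for the Laplacian and Sobolev inequalities.

Several ingredients come from earlier work. The rescaling argument for the
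gradient bound, and the formula for $\Delta a$ in the cylindrical case, go
back to \cite{H}. That Hofer energy controls exponentially weighted area is
observed, for another purpose, in \cite[Section 4.2]{Bao}. Deducing decay from
an isoperimetric inequality is classical \cite[Chapter 4]{MS}. Near Morse-Bott
orbits, Li and Ruan obtained an inequality of this kind from the Morse-Palais
lemma in the first version of \cite{LR}; see the account in
\cite[Remarks 10.4 and 10.5]{LS}. Related inequalities appear in
\cite{Z,AH,GV}. Our contribution is the route through points 1 and 2.

In Section 2, we recall the setting of \cite{Bao} and state the two theorems.

In Section 3, we prove them. We do not revisit the further results of
\cite{Bao} on long cylinders and compactness.

\section{Asymptotically cylindrical almost complex structures}

\subsection{Definition}

Put $\R^+=[0,\infty)$, $\R^-=(-\infty,0]$ and $S^1=\R/\Z$. Fix a closed
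manifold $V$ of dimension $2n+1$, and let $r$ be the first coordinate of
$W=\R^\pm\times V$. An almost complex structure $J$ on $W$ determines a vector
field $\mathbf{R}=J\partial_r$ and a complex hyperplane field
$\xi=TV\cap J(TV)$. Every tangent vector decomposes uniquely as
\begin{equation}\label{eq:split}
X=\sigma(X)\,\partial_r+\lambda(X)\,\mathbf{R}+\pi X,\qquad \pi X\in\xi .
\end{equation}
This defines $1$-forms $\sigma,\lambda$ and a projection $\pi$.

\begin{defn}[\cite{Bao}]
We call $J$ \emph{asymptotically cylindrical} if there are an $r$-independent
almost complex structure $J_\infty$, with associated objects
$\Rb,\xi_\infty,\lambda_\infty,\pi_\infty$, and a closed $2$-form
$\omega_\infty$ on $V$, such that:
\begin{itemize}
\item (AC1) for each $l\ge0$ there are $K_l,\delta_l>0$ with
$|\nabla^l(J-J_\infty)|\le K_le^{-\delta_l|r|}$, in a product metric;
\item (AC2) $i(\Rb)d\lambda_\infty=0$;
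\item (AC3) $\Rb$ is tangent to $V$;
\item (AC4) $i(\Rb)\omega_\infty=0$;
\item (AC5) $\omega_\infty(\cdot,J_\infty\cdot)$ is a metric on $\xi_\infty$.
\end{itemize}
It is also part of the definition that $\omega(\cdot,J\cdot)$ is a metric on
$\xi$, where
\begin{equation}\label{eq:omega}
\omega(X,Y)=\tfrac12\bigl[\omega_\infty(\pi X,\pi Y)
+\omega_\infty(J\pi X,J\pi Y)\bigr].
\end{equation}
\end{defn}

By (AC3) we may regard $\Rb$ and $\lambda_\infty$ as living on $V$. Let
$\varphi^t$ be the flow of $\Rb$. Periods of orbits need not be minimal.

\begin{defn}
We say that $J$ is of \emph{Morse-Bott type} if for each $T>0$ the set
$N_T=\{p\in V:\varphi^T(p)=p\}$ is a closed submanifold, and
$T_pN_T=\ker(d\varphi^T_p-\mathrm{Id})$ for all $p\in N_T$.
\end{defn}

\begin{rem}
In \cite{Bao} there is also an orientation convention, and
$\omega_\infty|_{N_T}$ is required to have locally constant rank. We need
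neither.
\end{rem}

\subsection{Energy of $J$-holomorphic curves}

Let $\tu=(a,u):\R^\pm\times S^1\to W$ be smooth and $J$-holomorphic, that is,
$\tu_t=J\tu_s$. Its energy is
\[
E(\tu)=\int\tu^*\omega+\sup_\chi\int\chi(a)\,\tu^*(\sigma\wedge\lambda),
\]
where $\chi$ ranges over the functions in $C_c^\infty(\R,[0,1])$ of integral
$1$. Both integrands are nonnegative, since
\begin{equation}\label{eq:densities}
\omega(\tu_s,\tu_t)=\omega(\tu_s,J\tu_s)=\omega(\tu_t,J\tu_t),\qquad
(\sigma\wedge\lambda)(\tu_s,\tu_t)=\sigma(\tu_s)^2+\lambda(\tu_s)^2 .
\end{equation}

\subsection{Main Results}

The next two statements are Theorems 1 and 2 of \cite{Bao}.

\begin{thm}\label{thm:limit}
Let $J$ be asymptotically cylindrical and of Morse-Bott type. Let
$\tu=(a,u):\R^\pm\times S^1\to\R^\pm\times V$ be $J$-holomorphic, with
$E(\tu)<\infty$ and unbounded image. Then there are $T>0$ and a $T$-periodic
orbit $\gamma$ of $\Rb$ such that
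\[
u(s,t)\to\gamma(Tt)\quad\text{and}\quad \frac{a(s,t)}{s}\to T
\]
in $C^\infty(S^1)$ as $s\to\pm\infty$.
\end{thm}

By a \emph{chart along} $\gamma$ we mean a local diffeomorphism $\psi$, from a
neighborhood of $(\R/T\Z)\times\{0\}$ in $(\R/T\Z)\times\R^{2n}$ to $V$, such
that $\psi(\vartheta+\vartheta_0,0)=\gamma(\vartheta)$ for some constant
$\vartheta_0$. The coordinates used in \cite{Bao} are an example. For large
$|s|$, Theorem \ref{thm:limit} lets us write $u=\psi(\vartheta,z)$, where
$(\vartheta(s,t),z(s,t))\in\R\times\R^{2n}$ is close to $(Tt+\vartheta_0,0)$.

\begin{thm}\label{thm:exp}
In the situation of Theorem \ref{thm:limit}, fix any chart along $\gamma$.
There are constants $a_0\in\R$ and $\nu,s_0,M_\beta>0$ such that
\[
|D^\beta(a-Ts-a_0)|+|D^\beta(\vartheta-Tt-\vartheta_0)|+|D^\beta z|
\le M_\beta e^{-\nu|s|}
\]
for $|s|\ge s_0$ and all $\beta\in\Z_{\ge0}\times\Z_{\ge0}$.
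\end{thm}

\begin{rem}
The rate $\nu$ does not depend on $\beta$, which is slightly more than
\cite{Bao} states. We do not try to optimize it; see \cite{GV} for the rate
in the cylindrical case. If the domain and the target have opposite signs,
the substitution $(s,t)\mapsto(-s,-t)$ gives the same conclusions with $T<0$
and period $|T|$.
\end{rem}

\section{Proof of main results}

It is enough to treat the positive end. Indeed, pushing $J$ forward by
$(r,p)\mapsto(-r,p)$ changes the signs of $\mathbf{R},\sigma,\lambda$, and
preserves $\xi$, $\omega$ and all our hypotheses. A curve in the negative end
becomes the curve $(-a(-s,-t),u(-s,-t))$ in the positive end, with the same
energy. If the latter is asymptotic to $(Ts+a_0,\gamma(Tt))$, where $\gamma$
is an orbit of $-\Rb$, then the former is asymptotic to
$(Ts-a_0,\gamma(-Tt))$.

So let $\tu$ be as in Theorem \ref{thm:limit}, with $s\ge0$ and $a\ge0$. The
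proof has three steps. We first bound the derivatives of $\tu$, then find the
period $T$, and finally prove exponential decay. The letter $C$ denotes
constants which may depend on $J$, $\omega_\infty$ and $\tu$, and may change
from line to line.

Embed $V$ in some $\R^m$, so that $W\subset\R^{1+m}$. From now on norms and
derivatives are Euclidean. Let $\Pi$ be the nearest point projection onto $V$
from a compact tubular neighborhood. We extend forms on $W$ by pulling them
back under $\mathrm{id}\times\Pi$, and we extend $J$ as
$J\circ d(\mathrm{id}\times\Pi)$. Then $J$, $\omega$ and the $1$-form
\[
\alpha=-dr\circ J
\]
are matrix or vector valued functions, all of whose derivatives are bounded.
The extension of $\omega_\infty$ is closed, and it still satisfies (AC4) at
points of $V$.

Let $\delta=\min(\delta_0,\delta_1)$. At each point, $\pi$, $\omega$ and
$\alpha$ depend smoothly on the value of $J$. For $J=J_\infty$ they equal
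$\pi_\infty$, $\omega_\infty$ and $\lambda_\infty$, by (AC3)--(AC5). So (AC1)
gives
\begin{equation}\label{eq:errors}
|\pi-\pi_\infty|+|\omega-\omega_\infty|+|\alpha-\lambda_\infty|
+|d\alpha-d\lambda_\infty|\le Ce^{-\delta r}.
\end{equation}
The metric $\omega(\cdot,J\cdot)$ on $\xi$ converges to the metric in (AC5) as
$r\to\infty$. Hence, uniformly on $W$,
\begin{equation}\label{eq:positive}
|\pi X|^2\le C\,\omega(X,JX).
\end{equation}

\subsection{Gradient bounds}

We begin with a standard fact.

\begin{lem}\label{lem:elliptic}
Let $f$ be a $J$-holomorphic map from the unit disc to $W$ with
$|\nabla f|\le K$. For $|\beta|\ge1$, $|D^\beta f(0)|$ is bounded by a constant
depending only on $J$, $K$ and $\beta$.
\end{lem}

\begin{proof}
Differentiating $f_s=-J(f)f_t$ and $f_t=J(f)f_s$ gives
\[
\Delta f=(J(f))_t\,f_s-(J(f))_s\,f_t .
\]
For concentric discs $B'\Subset B$ we have the interior estimates
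\cite[Chapters 4, 7 and 9]{GT}
\begin{align*}
\|h\|_{C^{1,1/2}(B')}&\le C\bigl(\|h\|_{C^0(B)}+\|\Delta h\|_{C^0(B)}\bigr),\\
\|h\|_{C^{k+2,1/2}(B')}&\le
C_k\bigl(\|h\|_{C^0(B)}+\|\Delta h\|_{C^{k,1/2}(B)}\bigr).
\end{align*}
Take $h=f-f(0)$. Since $\Delta h$ is bounded, the first estimate bounds $h$ in
$C^{1,1/2}$. By the equation, a bound for $h$ in $C^{k+1,1/2}$ gives one for
$\Delta h$ in $C^{k,1/2}$. So the second estimate applies inductively, on
shrinking discs.
\end{proof}

All error terms will be measured by the nonnegative function
\[
q=\omega(\tu_s,\tu_t)+e^{-\delta a}|\nabla\tu|^2 .
\]

\begin{lem}\label{lem:q}
The function $q$ is integrable on $\R^+\times S^1$, and
\begin{gather}
\int_{\{c\le a\le c+1\}}|\nabla\tu|^2\le C\qquad\text{for all }c\in\R,
\label{eq:slab}\\
|u_s+a_t\Rb(u)|^2+|u_t-a_s\Rb(u)|^2\le Cq,\label{eq:CR}\\
|\Delta a|\le Cq.\label{eq:laplace}
\end{gather}
\end{lem}

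\begin{proof}
By \eqref{eq:split}, \eqref{eq:densities} and \eqref{eq:positive},
$|\nabla\tu|^2\le C(\omega+\sigma\wedge\lambda)(\tu_s,\tu_t)$. In the
definition of the energy, take $\chi$ equal to $1/2$ on $[c,c+1]$. This gives
\eqref{eq:slab}. Multiplying \eqref{eq:slab} by $e^{-\delta c}$ and summing
over $c=0,1,2,\dots$ shows that the second term of $q$ is integrable. The
first is integrable because $E(\tu)<\infty$.

From \eqref{eq:densities}, \eqref{eq:errors} and \eqref{eq:positive} we get
\begin{equation}\label{eq:horizontal}
|\pi_\infty u_s|^2+|\pi_\infty u_t|^2\le Cq .
\end{equation}
The equation $\tu_t=J\tu_s$ gives
\begin{equation}\label{eq:alpha}
\alpha(\tu_s)=-a_t,\qquad\alpha(\tu_t)=a_s .
\end{equation}
By \eqref{eq:errors}, $\lambda_\infty(u_s)+a_t$ and $\lambda_\infty(u_t)-a_s$
are therefore bounded in absolute value by
$Ce^{-\delta a}|\nabla\tu|\le C\sqrt q$. As
$X=\lambda_\infty(X)\Rb+\pi_\infty X$ for $X\in TV$, this and
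\eqref{eq:horizontal} prove \eqref{eq:CR}.

Finally, \eqref{eq:alpha} says that $\tu^*\alpha=a_s\,dt-a_t\,ds$, so
$\Delta a=d\alpha(\tu_s,\tu_t)$. By \eqref{eq:errors}, this differs from
$d\lambda_\infty(u_s,u_t)$ by at most $Cq$. By (AC2),
$d\lambda_\infty(u_s,u_t)=d\lambda_\infty(\pi_\infty u_s,\pi_\infty u_t)$. Now
\eqref{eq:horizontal} gives \eqref{eq:laplace}.
\end{proof}

\begin{prop}\label{prop:gradient}
Each derivative $D^\beta\tu$ with $|\beta|\ge1$ is bounded on
$\R^+\times S^1$.
\end{prop}

\begin{proof}
Lift $\tu$ to the half-plane $\R^+\times\R$. By Lemma \ref{lem:elliptic} it
suffices to bound $\nabla\tu$. Suppose that $|\nabla\tu(y_k)|\to\infty$. The
$s$-coordinate of $y_k$ then tends to infinity. Let $x_k$ maximize
$(\frac12-|x-y_k|)\,|\nabla\tu(x)|$ on the disc $|x-y_k|\le\frac12$, and put
\[
\rho_k=|\nabla\tu(x_k)|,\qquad
\varepsilon_k=\tfrac12\bigl(\tfrac12-|x_k-y_k|\bigr).
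\]
By maximality, $\varepsilon_k\rho_k\ge\frac14|\nabla\tu(y_k)|\to\infty$, and
$|\nabla\tu|\le2\rho_k$ on the disc $B(x_k,\varepsilon_k)$. This disc embeds
in the cylinder.

The maps $\tu_k(x)=\tu(x_k+x/\rho_k)$, defined for
$|x|<\varepsilon_k\rho_k$, are $J$-holomorphic. They satisfy
$|\nabla\tu_k|\le2$ and $|\nabla\tu_k(0)|=1$. By Lemma \ref{lem:elliptic}, a
subsequence of $\tu_k-(a(x_k),0)$ converges in $C^2_{loc}$ to a map
$(h,v):\R^2\to\R\times V$. Both sides of \eqref{eq:CR} and \eqref{eq:laplace}
have scale invariant integrals, and $\int_{B(x_k,\varepsilon_k)}q\to0$ because
$q$ is integrable. Hence
\[
\Delta h=0,\qquad v_s=-h_t\Rb(v),\qquad v_t=h_s\Rb(v).
\]
The gradient of $h$ is bounded, so $h$ is affine by Liouville's theorem. It is
not constant, since $|\nabla(h,v)(0)|=1$. Thus $\{|h|<\frac12\}$ is an
infinite strip, over which $|\nabla h|^2$ has infinite integral. But Fatou's
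lemma and \eqref{eq:slab}, with $c=a(x_k)-\frac12$, bound this integral by
$C$. This is a contradiction.
\end{proof}

\subsection{The asymptotic period}

Let $\|\cdot\|$ denote the $L^2$-norm in $t\in S^1$, for fixed $s$. We split
$a$ into its mean and the remainder,
\[
\bar a(s)=\int_0^1a(s,t)\,dt,\qquad b=a-\bar a,
\]
and we define
\[
Q(s)=\int_{[s,\infty)\times S^1}q,\qquad
g(s)=\int_0^1\bigl(q+|\nabla b|^2\bigr)\,dt,\qquad
G(s)=\int_s^\infty g .
\]
Then $Q\le G$, and $Q(s)\to0$ by Lemma \ref{lem:q}. By Proposition
\ref{prop:gradient}, $g$ and $g'$ are bounded. So is $b$, because
$|b|\le\|b_t\|$.

\begin{lem}\label{lem:G}
We have $G(s)\le g(s)+CQ(s)$, and $g(s)\to0$ as $s\to\infty$.
\end{lem}

\begin{proof}
Let $F(s)=\int_0^1b\,b_s\,dt$. Then $|F|\le\|b_t\|\,\|b_s\|\le g$. We
integrate by parts in $t$, and use $\Delta b=\Delta a-\bar a''$ and
$\int_0^1b\,dt=0$, to get
\[
F'=\|\nabla b\|^2+\int_0^1b\,\Delta a\,dt .
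\]
Since $b$ is bounded, \eqref{eq:laplace} gives
\[
\int_s^{s'}g\le g(s)+g(s')+CQ(s)\qquad\text{for }s<s'.
\]
The right side is bounded, so $g$ is integrable. An integrable function with
bounded derivative tends to $0$. Now let $s'\to\infty$.
\end{proof}

\begin{prop}\label{prop:period}
The limit $T=\lim_{s\to\infty}\bar a'(s)$ exists and is positive. Moreover,
\begin{equation}\label{eq:defect}
\|\tu_s-T\partial_r\|^2+\|\tu_t-T\Rb(u)\|^2\le C(g+Q^2).
\end{equation}
\end{prop}

\begin{proof}
We have $\bar a''=\int_0^1\Delta a\,dt$. So by \eqref{eq:laplace} the limit $T$
exists, and $|\bar a'-T|\le CQ$. Substituting $a_s=\bar a'+b_s$ and $a_t=b_t$
in \eqref{eq:CR} gives
\begin{equation}\label{eq:meandefect}
\|\tu_s-\bar a'\partial_r\|^2+\|\tu_t-\bar a'\Rb(u)\|^2\le Cg,
\end{equation}
and \eqref{eq:defect} follows.

Since $a\ge0$, we have $T\ge0$. To exclude $T=0$, note that
$\int_0^1\tu_t\,dt=0$ in $\R^{1+m}$. So \eqref{eq:alpha} gives
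\[
\bar a'(s)=\int_0^1\bigl(\alpha_{\tu(s,t)}-\alpha_{\tu(s,0)}\bigr)(\tu_t)\,dt .
\]
The derivative of $\alpha$ is bounded, so
$|\alpha_{\tu(s,t)}-\alpha_{\tu(s,0)}|\le C\|\tu_t\|$. With
\eqref{eq:meandefect} we obtain
\[
|\bar a'|\le C\|\tu_t\|^2\le C\bigl(g+|\bar a'|^2\bigr).
\]
If $T=0$, the last term can be absorbed on the left for large $s$, and then
$|\bar a'|\le Cg$. As $g$ is integrable, $\bar a$ is bounded, and so is
$a=\bar a+b$. This contradicts the assumption that $\tu$ has unbounded image.
\end{proof}

\subsection{Exponential decay estimates}

Put $\ell(s)=\|u_t-T\Rb(u)\|$. By \eqref{eq:defect} and Lemma \ref{lem:G},
$\ell(s)\to0$. The following isoperimetric inequality is the only place where
the Morse-Bott condition is used.

\begin{lem}\label{lem:iso}
For all sufficiently large $s$ and all $s'>s$,
\[
\Bigl|\int_{[s,s']\times S^1}u^*\omega_\infty\Bigr|
\le C\bigl(\ell(s)^2+\ell(s')^2\bigr).
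\]
\end{lem}

\begin{proof}
The map $\Rb:V\to\R^m$ is Lipschitz, so Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
|u(s,t)-\varphi^{Tt}(u(s,0))|\le C\ell(s)\qquad\text{for }0\le t\le1 .
\end{equation}
Define $\Phi:V\to\R^m$ by $\Phi(p)=\varphi^T(p)-p$. Its zero set is $N_T$.
Taking $t=1$ in \eqref{eq:gronwall} gives $|\Phi(u(s,0))|\le C\ell(s)\to0$. In
particular $N_T\ne\emptyset$, since $V$ is compact. The Morse-Bott condition
says that $d\Phi$ is injective on the normal spaces of $N_T$ in $V$. Hence
\[
\operatorname{dist}(p,N_T)\le C|\Phi(p)|\qquad\text{for all }p\in V,
\]
by Taylor's formula near $N_T$ and by compactness elsewhere.

Thus $u(s,0)$ lies within $C\ell(s)$ of $N_T$. For large $s$ it has a unique
nearest point $p(s)\in N_T$, which depends smoothly on $s$. Put
\[
v(s,t)=\varphi^{Tt}(p(s)),\qquad\zeta=u-v .
\]
These maps are $1$-periodic in $t$. From \eqref{eq:gronwall}, and then from
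$v_t=T\Rb(v)$, we get
\begin{equation}\label{eq:zeta}
\max_t|\zeta|\le C\ell,\qquad
\|\zeta_t\|\le\ell+T\|\Rb(u)-\Rb(v)\|\le C\ell .
\end{equation}
So for large $s$ the homotopy $v+\tau\zeta$, $0\le\tau\le1$, stays in the
tubular neighborhood of $V$. By (AC4),
\begin{equation}\label{eq:kernel}
(\omega_\infty)_{v}(\,\cdot\,,v_t)=0 .
\end{equation}
In particular $v^*\omega_\infty=0$, however $p(s)$ moves. Since
$\omega_\infty$ is closed, Stokes' theorem on $[0,1]\times[s,s']\times S^1$
gives
\[
\int_{[s,s']\times S^1}u^*\omega_\infty=A(s')-A(s),\qquad
A=\int_0^1\!\!\int_0^1(\omega_\infty)_{v+\tau\zeta}
(\zeta,\,v_t+\tau\zeta_t)\,d\tau\,dt .
\]
By \eqref{eq:kernel}, the integrand of $A$ is at most
$C(|\zeta|^2+|\zeta||\zeta_t|)$ in absolute value. So $|A|\le C\ell^2$ by
\eqref{eq:zeta}.
\end{proof}

\begin{prop}\label{prop:decay}
There is $\mu>0$ such that $G(s)\le Ce^{-\mu s}$.
\end{prop}

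\begin{proof}
Since $\bar a'\to T>0$ and $b$ is bounded, $a\ge Ts/2-C$. Put
$\kappa=\delta T/2$. By \eqref{eq:errors} and Proposition \ref{prop:gradient},
\[
q\le\omega_\infty(u_s,u_t)+Ce^{-\kappa s}.
\]
Integrate this over $[s,s']\times S^1$, apply Lemma \ref{lem:iso}, and let
$s'\to\infty$. With \eqref{eq:defect} we find, for large $s$,
\[
Q\le C(\ell^2+e^{-\kappa s})\le C(g+Q^2+e^{-\kappa s}).
\]
As $Q\to0$, the term $Q^2$ can be absorbed on the left. Since $g=-G'$, Lemma
\ref{lem:G} now gives a constant $C_1>0$ such that
\[
G\le C_1(-G'+e^{-\kappa s})\qquad\text{for large }s.
\]
Choose $0<\mu<\min(1/C_1,\kappa)$. Then $(e^{\mu s}G)'\le e^{(\mu-\kappa)s}$
for large $s$, so $e^{\mu s}G$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:limit} and \ref{thm:exp}]
Let $w=(a-Ts,u)$, so that $w_s=\tu_s-T\partial_r$ and $w_t=\tu_t$. By
\eqref{eq:defect} and Proposition \ref{prop:decay},
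\[
\int_{[s,s+1]\times S^1}|w_s|^2\le C\bigl(G(s)+G(s)^2\bigr)\le Ce^{-\mu s}.
\]
On a unit square, the Sobolev and interpolation inequalities
\cite[Chapters 4 and 5]{AF} give
\[
\|f\|_{C^k}\le C_k\|f\|_{W^{k+2,2}}
\le C_k'\,\|f\|_{L^2}^{1/2}\,\|f\|_{W^{2k+4,2}}^{1/2}.
\]
We apply this on $[s,s+1]\times[0,1]$ to $f=w_s$, which is bounded with all
its derivatives by Proposition \ref{prop:gradient}. With $\nu=\mu/4$, we get
$|D^\beta w_s|\le C_\beta e^{-\nu s}$ for every $\beta$. Integrating in $s$,
we see that $w(s,\cdot)$ converges to a smooth loop $w_\infty$, and that
$|D^\beta(w-w_\infty)|\le C_\beta e^{-\nu s}$.

Letting $s\to\infty$ in \eqref{eq:defect} shows that $w_\infty$ is an integral
curve of $T\Rb$. So $w_\infty(t)=(a_0,\gamma(Tt))$ for a constant $a_0$ and a
$T$-periodic orbit $\gamma$ of $\Rb$. We have proved that
\begin{equation}\label{eq:final}
|D^\beta(a-Ts-a_0)|+|D^\beta(u-\gamma(Tt))|\le C_\beta e^{-\nu s}
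\qquad\text{for every }\beta,
\end{equation}
which implies Theorem \ref{thm:limit}.

Finally, let $\psi$ be a chart along $\gamma$. Locally in $t$, one smooth
local inverse of $\psi$ takes $u$ to $(\vartheta,z)$ and $\gamma(Tt)$ to
$(Tt+\vartheta_0,0)$. Finitely many such inverses suffice, and we may take
them to have bounded derivatives. So \eqref{eq:final}, the chain rule and the
mean value theorem give Theorem \ref{thm:exp}.
\end{proof}

\end{document}
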